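\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Maximum entropy couplings under attractive constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
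\keywords{copula, entropy, diagonal section, Schr\"odinger problem,
submodular cost, total positivity}
\subjclass[2020]{62H05, 60E15, 49Q22, 94A17}

\begin{document}

\begin{abstract}
We study the maximum entropy coupling of $d$ arbitrary distributions on the
real line under a submodular cost. The cost may be infinite, which covers all
partial order constraints. We give an explicit necessary and sufficient
condition for the problem to have a finite value. We also give a formula for
this value, with an error of at most $2(d-1)\log(4k)$ when each term of the cost
involves at most $k$ variables. The error bound depends neither on the marginals
nor on the strength or regularity of the cost. As consequences, we obtain the
value of entropic multi-marginal optimal transport on the line, for submodular
costs, up to a universal multiple of the regularization parameter, and we show
that the entropy of any totally positive copula is determined up to
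$O(d\log d)$ by its bivariate diagonal sections.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the marginals $\mu_1,\dots,\mu_d$ of a random vector
$X=(X_1,\dots,X_d)$ are known, together with some constraints on its dependence.
The least informative model for $X$ is the one which minimizes the
Kullback-Leibler divergence $\ci(X)$ of its law from
$\mu_1\otimes\dots\otimes\mu_d$. When the marginals have finite differential
entropy, this is the model of maximum entropy, since
$H(X)=\sum_i H(X_i)-\ci(X)$. Encoding the constraints by a cost $c$ leads to the
multi-marginal Schr\"odinger problem:
\begin{equation}\label{eq:V}
\cv(c)=\inf\big\{\E[c(X)]+\ci(X);\ X_i\sim\mu_i\text{ for }1\le i\le d\big\}.
\end{equation}
Infinite values of $c$ describe constraints on the support. The general theory,
see {\sc Csisz\'ar} \cite{Cs} and {\sc Borwein et al.} \cite{BLN}, gives a unique
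solution provided that $\cv(c)$ is finite. It does not give an explicit way to
decide whether this is the case, or how much entropy the constraints remove.

{\sc Butucea, Delmas, Dutfoy and Fischer} answered these two questions in two
situations where the optimal density can be computed. In \cite{BDDF1} they
showed that a copula with diagonal section $\delta$ can have finite entropy
exactly when $\int_0^1|\log(t-\delta(t))|\,dt$ is finite, and that the smallest
divergence is $d-1$ times this integral, up to an explicit term of order at most
$d\log d$. In \cite{BDDF2} they solved the problem for the constraint
$X_1\le\dots\le X_d$. Their formula relies on the Markov structure of a chain,
which is already lost for the constraints $X_1\le X_2\le X_4$ and
$X_1\le X_3\le X_4$.

For finite costs, the behaviour of $\cv(c/\eps)$ as $\eps\to0$ is a much studied
question in entropic optimal transport. Upper bounds for Lipschitz or smooth
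costs, and lower bounds under non-degeneracy and density assumptions, are given
by {\sc Carlier et al.} \cite{CPT}, {\sc Eckstein and Nutz} \cite{EN} and
{\sc Nenna and Pegon} \cite{NP}. {\sc Malamut and Sylvestre} \cite{MS} estimate
the cost and the entropy separately, and sharper expansions in regular situations
can be found in \cite{CGN,NPPT}. {\sc Liu} \cite{Liu} obtains two-sided bounds, up
to a multiplicative constant, when one of two marginals is Gaussian. These works
allow multidimensional marginals. Even on the line, however, they do not provide
matching bounds for general marginals, or for costs with infinite values.

We answer both questions for arbitrary marginals on $\R$ and for submodular
costs, that is costs such that
\[
c(x\vee y)+c(x\wedge y)\le c(x)+c(y),\qquad x,y\in\R^d,
\]
with $\vee$ and $\wedge$ the coordinatewise maximum and minimum. This is the
classical setting in which, without the entropy term, the comonotone coupling is
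optimal, see {\sc Lorentz} \cite{Lo} and {\sc Tchen} \cite{Tc}. It contains all
systems of constraints $X_i\le\psi_{ij}(X_j)$ with $\psi_{ij}$ continuous and
non-decreasing, the sums of convex functions of the differences $x_i-x_j$, and
the costs $-\log p$ with $p$ a totally positive density.

We define a \emph{local rank} $\rho_c(a,b)\in[0,d-1]$, which only involves the
values of $c$ at the vertices of the box spanned by the quantiles of orders $a$
and $b$. Our main result, Theorem \ref{theo:main}, states that if each term of
$c$ depends on at most $k$ variables, then
\begin{equation}\label{eq:intro}
\left|\,\cv(c)-\cm(c)-\iint_{0<a<b<1}\frac{\rho_c(a,b)}{b-a}\,da\,db\,\right|
\le 2(d-1)\log(4k),
\end{equation}
where $\cm(c)$ is the cost of the comonotone coupling, and that $\cv(c)$ is
infinite exactly when the integral is. For pair interactions and for constraints
on the support, the error is thus an absolute constant per coordinate. For a
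chain, the integral is equal to the value found in \cite{BDDF2}. We do not obtain
the optimal density in closed form, but we construct an explicit coupling which
achieves the upper bound in \eqref{eq:intro}.

The lower bound rests on an inequality valid for every copula. If $U$ has uniform
marginals and $R(t)$ is the correlation matrix of the events $\{U_i\le t\}$, then
\begin{equation}\label{eq:intro2}
\ci(U)\ge-\int_0^1\log\det R(t)\,dt .
\end{equation}
The right-hand side depends only on the bivariate diagonal sections. Recall that
the Gaussian formula in terms of linear correlations is not a lower bound for the
mutual information in general, see {\sc Foster and Grassberger} \cite{FG}. We
show in Theorem \ref{theo:diag} that for totally positive copulas
\eqref{eq:intro2} is an equality up to $O(d\log d)$.

Some of our tools are adapted from earlier work. The local rank is a Dilworth
truncation, see {\sc Narayanan} \cite{Na}. The reduction to pairs in Lemma
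\ref{lem:sigma} follows an argument given by {\sc Topkis} \cite{To1} for
sublattices and by {\sc Devanur et al.} \cite{DDSSS} for set functions. Our
coupling is a multiscale version of the block approximation of
{\sc Carlier et al.} \cite{CDPS}, and we select its blocks using the monotonicity
of minimizers from {\sc Topkis} \cite{To2}. Spanning tree bounds for $\ci$ go back
to {\sc Chow and Liu} \cite{CL}. Here the tree has to change with the quantile
level, and \eqref{eq:intro2} is what makes this possible.

Section \ref{sec:main} contains the definitions and the statements. We prove
\eqref{eq:intro2} in Section \ref{sec:det}, and collect the properties of
submodular costs in Section \ref{sec:min}. The two theorems are proved in Sections
\ref{sec:proof-main} and \ref{sec:proof-diag}. Section \ref{sec:ex} treats some
examples, one of which shows that the order of the error in \eqref{eq:intro}
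cannot be improved. A duality lemma is proved in the Appendix.

\section{Main results}\label{sec:main}

Let $d\ge2$, $[d]=\{1,\dots,d\}$ and $I=(0,1)$. For $t\in\R$ we write
$\bar t=(t,\dots,t)\in\R^d$. Let $E$ be the set of edges $e=ij$ of the complete
graph on $[d]$. The rank $\rk(F)$ of $F\subset E$ is $d$ minus the number of
connected components of $([d],F)$. For a family $g=(g_e,e\in E)$ of Borel
functions from $I$ to $[0,1]$, we set
\[
\ct(g)=\int_I\max_T\sum_{e\in T}|\log g_e(t)|\,dt\in[0,+\infty],
\]
where $T$ runs over the spanning trees of $([d],E)$. This quantity is finite if
and only if every $\log g_e$ is integrable.

A \emph{copula vector} is a random vector $U=(U_1,\dots,U_d)$ whose coordinates
are uniform on $I$. Its bivariate diagonal sections are
$\delta^U_{ij}(t)=\P(U_i\le t,U_j\le t)$. We set, for $t\in I$:
\[
h^U_{ij}(t)=t-\delta^U_{ij}(t)=\P(U_j\le t<U_i),\qquad
R^U(t)=\left(\frac{\delta^U_{ij}(t)-t^2}{t(1-t)}\right)_{i,j\in[d]},
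\]
and $\cd(U)=-\int_I\log\det R^U(t)\,dt\in[0,+\infty]$. The function
$h^U_{ij}=h^U_{ji}$ is $1$-Lipschitz and $0\le h^U_{ij}(t)\le\min(t,1-t)$.

\begin{prop}\label{prop:det}
Every copula vector $U$ satisfies
\[
\ci(U)\ge\cd(U)\ge\ct(h^U)-(d-1)\log(2\ee^2).
\]
\end{prop}

We now fix probability measures $\mu_1,\dots,\mu_d$ on $\R$, with distribution
functions $F_i$ and quantile functions $q_i(t)=\inf\{x;F_i(x)\ge t\}$. Atoms and
singular parts are allowed. A \emph{coupling} is a random vector with these
marginals. For $u\in I^d$, let $q(u)=(q_1(u_1),\dots,q_d(u_d))$.

Let $2\le k\le d$. We say that a cost $c$ is \emph{attractive of order $k$} if:
\begin{itemize}
\item[(i)] $c=\sum_\alpha c_\alpha$ is a finite sum of lower semicontinuous
submodular functions $c_\alpha:\R^d\to[0,+\infty]$, each of which depends on at
most $k$ coordinates;
\item[(ii)] $c(q(\bar t))$ is finite for all $t\in I$, and
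$\cm(c)=\int_Ic(q(\bar t))\,dt$ is finite.
\end{itemize}
Any non-negative lower semicontinuous submodular function satisfies (i) with
$k=d$. The constraint that $X$ belongs to a closed sublattice of $\R^d$ is
attractive of order $2$ as soon as some coupling satisfies it, see Lemma
\ref{lem:lattice}.

For $0<a<b<1$ and $S\subset[d]$, let $u^S_{a,b}\in I^d$ be the point whose
coordinates are $b$ on $S$ and $a$ on $S^c$. The price of separating $S$ from its
complement between the levels $a$ and $b$ is
\[
\kappa_{a,b}(S)=c\big(q(u^S_{a,b})\big)+c\big(q(u^{S^c}_{a,b})\big)
-c(q(\bar a))-c(q(\bar b))\in[0,+\infty].
\]
We define the local rank and its integral by:
\begin{equation}\label{eq:rho}
\rho_c(a,b)=\min_P\Big(d-|P|+\frac12\sum_{S\in P}\kappa_{a,b}(S)\Big),
\qquad
\cj(c)=\int\rho_c\,d\nu ,
\end{equation}
where $P$ runs over the partitions of $[d]$, $|P|$ is the number of blocks, and
\[
\nu(da\,db)=\ind_{\{0<a<b<1\}}\,\frac{da\,db}{b-a}\cdot
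\]
The partition with one block shows that $0\le\rho_c\le d-1$. For $d=2$ we simply
have $\rho_c=\min(1,\kappa(\{1\}))$. Here is the main result of the paper.

\begin{theo}\label{theo:main}
Let $c$ be attractive of order $k$, and set $\eta=2(d-1)\log(4k)$.
\begin{itemize}
\item[a)] The value $\cv(c)$ is finite if and only if $\cj(c)$ is finite. This
holds if and only if
\[
\int\min\big(1,\kappa_{a,b}(\{i\})\big)\,\nu(da\,db)<+\infty
\quad\text{for all }i\in[d].
\]
\item[b)] If $\cj(c)<+\infty$, then $|\cv(c)-\cm(c)-\cj(c)|\le\eta$.
\item[c)] If $\cj(c)<+\infty$, then \eqref{eq:V} has a minimizer $X^*$, which is
unique in law, and
\[
0\le\E[c(X^*)]-\cm(c)\le4\eta,\qquad -5\eta\le\ci(X^*)-\cj(c)\le\eta .
\]
\end{itemize}
\end{theo}

The first consequence extends the criterion of \cite{BDDF2} from chains to all
partial orders. Let $\prec$ be a strict partial order on $[d]$, and assume that
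$F_i\ge F_j$ whenever $i\prec j$. We call a coupling \emph{ordered} if a.s.\
$X_i\le X_j$ for all $i\prec j$. We set $g_{ij}(t)=F_i(q_j(t))-t$ if $j$ covers
$i$, and $g_e(t)=1-t$ for the other edges $e\in E$.

\begin{cor}\label{cor:poset}
There is an ordered coupling with $\ci(X)<+\infty$ if and only if
\[
\int_I\big|\log\big(F_i(q_j(t))-t\big)\big|\,dt<+\infty
\quad\text{whenever $j$ covers $i$.}
\]
In this case, the minimum of $\ci$ over the ordered couplings differs from
$\ct(g)-(d-1)$ by at most $(d-1)\log 64$.
\end{cor}

Since $\eta$ does not depend on the size of $c$, the theorem also describes the
entropic transport value $\cv_\eps(c)=\inf_X\{\E[c(X)]+\eps\,\ci(X)\}$, uniformly
in $\eps$.

\begin{cor}\label{cor:eot}
Let $c$ be attractive of order $k$ with $\cj(c)<+\infty$. For all $\eps>0$ we have
\[
\big|\cv_\eps(c)-\cm(c)-\eps\cj(c/\eps)\big|\le\eta\eps
\quad\text{and}\quad
\cj(c/\eps)\le\cj(c)+(d-1)\log\lceil1/\eps\rceil .
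\]
The cost of the minimizer exceeds the optimal transport cost $\cm(c)$ by at most
$4\eta\eps$.
\end{cor}

Our second theorem returns to diagonal sections, and gives two converses of
Proposition \ref{prop:det}. A density $p$ on $I^d$ is \emph{totally positive}
(MTP$_2$) if $p(u\vee v)p(u\wedge v)\ge p(u)p(v)$ for all $u,v\in I^d$.

\begin{theo}\label{theo:diag}
\mbox{}
\begin{itemize}
\item[a)] For each $e\in E$, let $\delta_e$ be the diagonal section of a bivariate
copula, and let $g_e(t)=t-\delta_e(t)$. Then, with $U$ running over the copula
vectors,
\[
\ct(g)-3(d-1)\le\inf\{\ci(U);\ \delta^U_e\ge\delta_e\text{ for all }e\}
\le\ct(g)+4(d-1).
\]
\item[b)] If a copula vector $U$ has a totally positive density, then
\[
\cd(U)\le\ci(U)\le\cd(U)+4(d-1)\log(4d).
\]
In particular, $U$ has finite entropy if and only if
$\int_I|\log(t-\delta^U_{ij}(t))|\,dt<+\infty$ for all $i\ne j$.
\end{itemize}
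\end{theo}

\begin{rem}
For $d=2$, the last condition is the one under which, by \cite{BDDF1}, some copula
with the given diagonal section has finite entropy. Part b) shows that every
totally positive one does, and that its entropy is within an absolute constant of
the maximum.
\end{rem}

\section{Proof of Proposition \ref{prop:det}}\label{sec:det}

Let $B_i(t)=\ind_{\{U_i\le t\}}-t$. The Gram matrix of $B_1(t),\dots,B_d(t)$ in
$L^2(\P)$ is $t(1-t)R^U(t)$. We shall use several times that
$\int_I\log(t(1-t))\,dt=-2$.

To prove the first inequality we may assume that $\ci(U)$ is finite, so that $U$
has a density. Let $p_i$ and $G_i$ be the conditional density and the conditional
distribution function of $U_i$ given $(U_j,j<i)$. The chain rule gives
$\ci(U)=\sum_i\E\int_Ip_i\log p_i$. We set
\[
v_i(t)=\E\big[G_i(t)(1-G_i(t))\big].
\]
Fix $\eps>0$. We apply the inequality $x\log x\ge x\log y+x-y$ with $x=p_i(t)$ and
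$y=G_i(t)(1-G_i(t))/(v_i(t)+\eps)$, and integrate with respect to $dt$ and $\P$.
Since $\E[p_i(t)]=1$ for a.e.\ $t$, the term $x-y$ has a non-negative integral. The
change of variable $u=G_i(t)$ gives $\int_Ip_i\log(G_i(1-G_i))=-2$ almost surely.
Hence
\[
\E\int_Ip_i\log p_i\ge-2-\int_I\log(v_i(t)+\eps)\,dt .
\]
By monotone convergence this also holds for $\eps=0$, and therefore
\begin{equation}\label{eq:chain}
\ci(U)\ge-\int_I\log\prod_{i=1}^d\frac{v_i(t)}{t(1-t)}\,dt .
\end{equation}
Now $v_i(t)$ is the squared distance in $L^2(\P)$ from $B_i(t)$ to the space of all
functions of $(U_j,j<i)$. It is thus at most the squared distance from $B_i(t)$ to
the linear span of $(B_j(t),j<i)$. The product over $i$ of these last squared
distances is the Gram determinant $(t(1-t))^d\det R^U(t)$. So \eqref{eq:chain}
gives $\ci(U)\ge\cd(U)$.

For the second inequality, fix $t$ and a spanning tree $T$. The family formed by
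$B_1(t)$ and the differences $B_i(t)-B_j(t)$, $ij\in T$, is the image of
$(B_i(t),i\in[d])$ by a matrix of determinant $\pm1$. Since
$\E[(B_i(t)-B_j(t))^2]=2h^U_{ij}(t)$, Hadamard's inequality gives
\[
\det R^U(t)\le\prod_{e\in T}\frac{2h^U_e(t)}{t(1-t)}\cdot
\]
It remains to choose the best tree for each $t$, take logarithms and integrate.
\qed

\section{The minimization problem}\label{sec:min}

In this section and the next one, $c$ is attractive of order $k$.

\subsection{Reduction to copulas}

For a copula vector $U$, we set
\[
\ce(U)=\E[c(q(U))]-\cm(c).
\]
The vector $q(U)$ is a coupling, and $\ci(q(U))\le\ci(U)$ by the data processing
inequality. Conversely, suppose that a coupling $X$ has density $p$ with respect to
$\mu_1\otimes\dots\otimes\mu_d$. Then $p\circ q$ is the density of a copula vector
$U$ such that $q(U)$ is distributed as $X$ and $\ci(U)=\ci(X)$. Consequently:
\begin{equation}\label{eq:lift}
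\cv(c)-\cm(c)=\inf_U\big(\ce(U)+\ci(U)\big).
\end{equation}

For $K\subset\R^d$, let $\chi_K$ be equal to $0$ on $K$ and to $+\infty$ elsewhere.
The set $K$ is a sublattice if it is stable under $\vee$ and $\wedge$.

\begin{lem}\label{lem:lattice}
Let $K$ be a closed sublattice of $\R^d$ such that some coupling belongs a.s.\ to
$K$. Then $q(\bar t)\in K$ for all $t\in I$, and $\chi_K$ is attractive of order $2$.
\end{lem}

\begin{proof}
Take $n$ independent copies of such a coupling. The vector of their coordinatewise
$\lceil nt\rceil$-th order statistics is obtained from them by the operations $\vee$
and $\wedge$, so it belongs to $K$. It converges a.s.\ to $q(\bar t)$ if all the
$q_i$ are continuous at $t$. By left-continuity, $q(\bar t)\in K$ for all $t\in I$.

Let $K_{ij}$ be the closure of the projection of $K$ on the coordinates $i,j$. It is
a sublattice of $\R^2$. Suppose that $(x_i,x_j)\in K_{ij}$ for all $i\ne j$, and
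choose $z^{ij}\in K$ whose coordinates $i$ and $j$ are within $\eps$ of those of $x$.
All the coordinates of the point $\bigvee_i\bigwedge_{j\ne i}z^{ij}$ of $K$ are then
within $\eps$ of those of $x$. Hence $x\in K$, and
$\chi_K(x)=\sum_{i<j}\chi_{K_{ij}}(x_i,x_j)$.
\end{proof}

\subsection{Reduction to pairs}

The next lemma is a form of Kantorovich duality. It is proved in the Appendix.

\begin{lem}\label{lem:pot}
Let $D\subset I$ and let $\phi:D^d\to[0,+\infty]$ be submodular, finite on the
diagonal, and a function of the coordinates in a non-empty set $A\subset[d]$. Assume
either that $D$ is finite, or that $D=I$ and $\phi$ is bounded and Borel. Then there
are bounded Borel functions $f_i$ on $D$ such that
$s(u)=\phi(u)-\sum_{i\in A}f_i(u_i)$ is non-negative and vanishes on the diagonal.
\end{lem}

If $D$ is finite, or if $D=I$ and $c$ is bounded, we can apply this lemma to each
$c_\alpha\circ q$. We call the resulting family $(s_\alpha)$ a \emph{reduction of $c$
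on $D$}. Each $s_\alpha$ is submodular and depends on at most $k$ coordinates. If the
coordinates of a random vector $Y\in D^d$ all have the same law, then
\begin{equation}\label{eq:excess}
\E[c(q(Y))]-\E[c(q(\overline{Y_1}))]=\sum_\alpha\E[s_\alpha(Y)].
\end{equation}
For $i\ne j$ and $a<b$ in $D$, we define
\[
\sigma^\alpha_{ij}(a,b)=\inf\{s_\alpha(u);\ u\in D^d,\ u_j\le a,\ u_i\ge b\}.
\]
This is zero unless $s_\alpha$ depends on both coordinates $i$ and $j$. We identify a
pair $a<b$ with the interval $J=[a,b]$, whose length is denoted by $|J|$. A
non-negative function $\sigma$ of intervals is \emph{superadditive} if
$\sigma(a,m)+\sigma(m,b)\le\sigma(a,b)$ for $a<m<b$. It is then non-decreasing for
inclusion.

\begin{lem}\label{lem:sigma}
The functions $\sigma^\alpha_{ij}$ are superadditive, and for all $u\in D^d$:
\begin{equation}\label{eq:pairs}
s_\alpha(u)\le\sum_{(i,j):\,u_j<u_i}\sigma^\alpha_{ij}(u_j,u_i).
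\end{equation}
\end{lem}

\begin{proof}
We omit $\alpha$. Let $a<m<b$, $u_j\le a$ and $u_i\ge b$. Since $s(\bar m)=0$,
\[
s(u)\ge s(u\wedge\bar m)+s(u\vee\bar m)\ge\sigma_{ij}(a,m)+\sigma_{ij}(m,b).
\]
This proves the first claim. Now let $u\in D^d$. For each $(i,j)$ with $u_j<u_i$, take
any $z^{ij}\in D^d$ such that $z^{ij}_j\le u_j$ and $z^{ij}_i\ge u_i$. The point
$y^i=\overline{u_i}\wedge\bigwedge_{j:\,u_j<u_i}z^{ij}$ satisfies $y^i\le u$ and
$y^i_i=u_i$, so that $u=\bigvee_iy^i$. As $s$ is submodular and non-negative, both
$s(y\vee z)$ and $s(y\wedge z)$ are at most $s(y)+s(z)$. Hence $s(u)\le\sum s(z^{ij})$,
and we take the infimum over the $z^{ij}$.
\end{proof}

Let $\kappa^\alpha$ be defined as $\kappa$, with $c_\alpha$ in place of $c$. We give
the edge $ij$ the weight
\[
w_{ij}(a,b)=\sum_\alpha\min\{\kappa^\alpha_{a,b}(S);\ i\in S,\ j\notin S\},
\]
which is symmetric in $i,j$ and does not involve any reduction. The submodular
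inequality for the points $u^S_{a,b}$ and $\bar m$, together with the one for
$u^{S^c}_{a,b}$ and $\bar m$, shows that $\kappa^\alpha(S)$ is superadditive. The same
is then true of $\kappa(S)$ and of $w_{ij}$. The term $\alpha$ contributes to $w_{ij}$
only if $c_\alpha$ depends on both $i$ and $j$, and a set $S$ separates at most
$\lfloor k^2/4\rfloor$ such pairs. Thus:
\begin{equation}\label{eq:w-kappa}
\sum_{i\in S,\,j\notin S}w_{ij}(a,b)\le\lfloor k^2/4\rfloor\,\kappa_{a,b}(S).
\end{equation}
For any reduction on a set $D$ which contains $a$ and $b$, we have
$\kappa^\alpha_{a,b}(S)=s_\alpha(u^S_{a,b})+s_\alpha(u^{S^c}_{a,b})$. The definition of
$\sigma^\alpha_{ij}$ and \eqref{eq:pairs} then give, respectively:
\begin{equation}\label{eq:sigma-w}
\sum_\alpha\sigma^\alpha_{ij}(a,b)\le w_{ij}(a,b),
\qquad
\kappa_{a,b}(S)\le\sum_{i\in S,\,j\notin S}\sum_\alpha
(\sigma^\alpha_{ij}+\sigma^\alpha_{ji})(a,b).
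\end{equation}

\subsection{Two properties of the functional $\cj$}

We set $N_c(r)=\int_0^{1-r}\rho_c(a,a+r)\,da$, so that
$\cj(c)=\int_0^1N_c(r)\,dr/r$. The following lemma turns a multiplicative error on the
cost into an additive error on the entropy.

\begin{lem}\label{lem:scale}
For every integer $n\ge1$, we have $\cj(nc)\le\cj(c)+(d-1)\log n$.
\end{lem}

\begin{proof}
Let $r<1/n$, $a\in(0,1-nr)$ and $J_l=[a+lr,a+(l+1)r]$. By superadditivity, every
partition $P$ satisfies
\[
d-|P|+\frac12\sum_{S\in P}\kappa_{a,a+nr}(S)
\ge\frac1n\sum_{l=0}^{n-1}\Big(d-|P|+\frac n2\sum_{S\in P}\kappa_{J_l}(S)\Big)
\ge\frac1n\sum_{l=0}^{n-1}\rho_{nc}(J_l).
\]
We minimize over $P$ and integrate over $a$. The left endpoint of $J_l$ covers
$(0,1-r)$ except for a set of length $(n-1)r$, so that
$N_{nc}(r)\le N_c(nr)+(d-1)(n-1)r$. For $r\ge1/n$ we use $N_{nc}(r)\le(d-1)(1-r)$.
This gives
\[
\cj(nc)\le\cj(c)+(d-1)\Big(\frac{n-1}n+\int_{1/n}^1\frac{1-r}r\,dr\Big)
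=\cj(c)+(d-1)\log n.\qedhere
\]
\end{proof}

If $\kappa_{a,b}(S)$ is zero when no edge of a set $F\subset E$ joins $S$ to $S^c$, and
is infinite otherwise, then $\rho_c(a,b)=\rk(F)$. Ranks are integrated as follows.

\begin{lem}\label{lem:kruskal}
Let $(g_e,e\in E)$ be Borel functions such that $0\le g_e(a)\le1-a$. Then
\[
\int\rk\{e;\ g_e(a)<b-a\}\,\nu(da\,db)=\ct(g)-(d-1).
\]
\end{lem}

\begin{proof}
Fix $a$, and let $T$ be a minimum spanning tree for the weights $g_e(a)$, built by
Kruskal's algorithm. It maximizes $\sum_{e\in T}|\log g_e(a)|$, and for all $r$ the
rank of $\{e;g_e(a)<r\}$ is the number of $e\in T$ with $g_e(a)<r$. The integral over
$b$ is therefore $\sum_{e\in T}\log((1-a)/g_e(a))$. We conclude using
$\int_I\log(1-a)\,da=-1$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof-main}

\subsection{The lower bound}

By Proposition \ref{prop:det}, a copula whose gaps $h^U_e$ are small has a large
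divergence. We now show that a copula whose gaps are large has a large cost.

\begin{prop}\label{prop:low}
For every copula vector $U$ we have $\ce(U)\ge0$ and, for every integer $n\ge1$:
\begin{equation}\label{eq:low}
\cj(c)\le\ct(h^U)+\frac{k^2}n\,\ce(U)+(d-1)\log\frac{2n}{\ee}\cdot
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: it is enough to consider bounded costs.} For $M\ge1$, let
\[
c^M_\alpha(x)=\inf_{y\in\R^d}\Big(c_\alpha(y)+M\sum_{i=1}^d|\arctan x_i-\arctan y_i|\Big).
\]
The expression in parentheses is submodular in $(x,y)$, so its infimum over $y$ is
submodular in $x$. The function $c^M_\alpha$ is bounded, continuous, and depends on at
most $k$ coordinates. It increases to $c_\alpha$ as $M\to\infty$, by lower
semicontinuity. Let $c^M=\sum_\alpha c^M_\alpha$. Thanks to (ii), $\rho_{c^M}$
converges pointwise to $\rho_c$, so $\cj(c)\le\liminf\cj(c^M)$ by Fatou's lemma. By
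monotone convergence, the quantity $\ce(U)$ for $c^M$ converges to the one for $c$. We
may therefore assume that $c$ is bounded, and fix a reduction on $D=I$. By
\eqref{eq:excess}, $\ce(U)=\sum_\alpha\E[s_\alpha(U)]\ge0$.

\smallskip
\emph{Step 2: choice of the partitions.} We write $h=h^U$. Let $P_{a,b}$ be the
partition of $[d]$ into the connected components of the graph with edges
$\{e;h_e(a)/2<b-a\}$, and let
\[
G(a,b)=\frac12\sum_{S\in P_{a,b}}\kappa_{a,b}(S).
\]
This is a Borel function. We use $P_{a,b}$ in the definition of $\rho_{c/n}(a,b)$.
Lemmas \ref{lem:scale} and \ref{lem:kruskal} give
\[
\cj(c)\le\cj(c/n)+(d-1)\log n
\le\ct(h/2)-(d-1)+\frac1n\int G\,d\nu+(d-1)\log n.
\]
As $\ct(h/2)=\ct(h)+(d-1)\log2$, it remains to prove that $\int G\,d\nu\le k^2\ce(U)$.
An edge $e$ between two blocks of $P_{a,b}$ satisfies $h_e(a)\ge2(b-a)$. So by
\eqref{eq:sigma-w}, the inner sum being over ordered pairs:
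\begin{equation}\label{eq:G}
G(a,b)\le\sum_\alpha\sum_{i\ne j}\sigma^\alpha_{ij}(a,b)\,\ind_{\{h_{ij}(a)\ge2(b-a)\}}.
\end{equation}

\smallskip
\emph{Step 3: summation over a dyadic grid.} Let $\theta,\xi\in I$ and
$r_l=2^{-\theta-l}$ for $l\ge0$. Let $\cg=\cg_{\theta,\xi}$ be the family of the
intervals $[a,a+r_l]\subset I$ with $l\ge0$ and $a\in\xi r_0+r_l\Z$. Any two of them
are nested or have disjoint interiors.

Fix $\alpha$ and $i\ne j$, and write $\sigma=\sigma^\alpha_{ij}$. Let $\cg'$ be the
family of the $[a,b]\in\cg$ such that $h_{ij}(a)\ge2(b-a)$, and let $\cg^*$ be the
family of its maximal elements. Each element of $\cg'$ is contained in an element of
$\cg^*$. For $J^*=[a,b]\in\cg^*$, superadditivity gives
\[
\sum_{J\in\cg,\ J\subset J^*}|J|\,\sigma(J)\le\sum_{m\ge0}2^{-m}|J^*|\,\sigma(J^*)
=2|J^*|\,\sigma(J^*).
\]
Moreover, we have
\[
\P(U_j\le a,\ U_i\ge b)\ge\P(U_j\le a<U_i)-\P(a<U_i<b)=h_{ij}(a)-(b-a)\ge|J^*|.
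\]
The elements of $\cg^*$ have disjoint interiors. When $U_j<U_i$, the sum of
$\sigma(J^*)$ over those which are contained in $[U_j,U_i]$ is therefore at most
$\sigma(U_j,U_i)\le s_\alpha(U)$. These three facts yield
\[
\sum_{J\in\cg'}|J|\,\sigma(J)
\le2\sum_{[a,b]\in\cg^*}\P(U_j\le a,\ U_i\ge b)\,\sigma(a,b)
\le2\,\E\big[s_\alpha(U)\ind_{\{U_j<U_i\}}\big].
\]
For a given $\alpha$, we only need to sum over the $i,j$ in a set of at most $k$
elements, and at most $k(k-1)/2$ of these ordered pairs satisfy $U_j<U_i$. By
\eqref{eq:G}, we get
\begin{equation}\label{eq:grid}
\sum_{J\in\cg_{\theta,\xi}}|J|\,G(J)\le k^2\,\ce(U).
\end{equation}

\smallskip
\emph{Step 4: averaging over the grids.} The integral of the left-hand side of
\eqref{eq:grid} over $\xi\in I$ is $\sum_{l\ge0}\int_0^{1-r_l}G(a,a+r_l)\,da$. The
integral of this sum over $\theta\in I$ is $(\log2)^{-1}\int G\,d\nu$. Since
$\log2\le1$, the proof is complete.
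\end{proof}

\subsection{The upper bound}

We construct a copula vector by revealing the binary digits of its coordinates. At
first all the coordinates share their digits. A group of coordinates splits when
separating its members has become cheap enough.

\begin{prop}\label{prop:up}
There is a copula vector $U$ such that
\[
\ce(U)+\ci(U)\le\cj(c)+(d-1)\log(8k^2).
\]
\end{prop}

\begin{proof}
In this proof, $J$ denotes a dyadic interval $[m2^{-l},(m+1)2^{-l}]\subset[0,1]$, and
$l\ge0$ is its generation. We call $J$ \emph{inner} if it contains neither $0$ nor $1$.

\smallskip
\emph{Step 1: a nested family of graphs.} For $J$ inner and $F\subset E$, let
\[
\Phi_J(F)=\rk(F)+2\sum_{e\notin F}w_e(J),
\]
and let $\phi_J=\min_F\Phi_J(F)\le d-1$. If $J$ is not inner, we set $\phi_J=d-1$ and
$F_J=E$. For $J$ inner we claim that we can choose, by induction on the generation, a
minimizer $F_J$ of $\Phi_J$ such that $F_J\subset F_{J'}$, where $J'$ is the parent of
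$J$. This is clear if $J'$ is not inner. Otherwise, let $F'=F_{J'}$ and let $F$ be any
minimizer of $\Phi_J$. The rank is a submodular function of the set of edges, and
$w_e(J)\le w_e(J')<+\infty$ for $e\in F\setminus F'$. Hence
\[
\Phi_J(F\cap F')+\Phi_{J'}(F\cup F')\le\Phi_J(F)+\Phi_{J'}(F').
\]
Since $F'$ minimizes $\Phi_{J'}$, the set $F_J=F\cap F'$ minimizes $\Phi_J$.

Let $n=2\lfloor k^2/4\rfloor$. Taking for $F$ the set of edges inside the blocks of a
partition, and using \eqref{eq:w-kappa}, we see that
\begin{equation}\label{eq:phi}
\phi_J\le\rho_{nc}(J)\quad\text{for $J$ inner.}
\end{equation}

\smallskip
\emph{Step 2: the copula and its entropy.} Let $P_J$ be the partition of $[d]$ into the
connected components of $F_J$. Let $\zeta_{J,S}$, for $J$ dyadic and $S\in P_J$, be
independent fair bits. We define the binary digits of $U_i$ recursively: if the first
$l$ digits determine the interval $J$, the next digit is $\zeta_{J,S}$, where $S$ is the
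block of $P_J$ containing $i$. Each $U_i$ is uniform on $I$. If $i$ and $j$ are in the
same block of $P_J$, they are in the same block for all the ancestors of $J$, so that
a.s.\ $U_i\in J$ if and only if $U_j\in J$. Thus the bit $\zeta_{J,S}$ is used with
probability exactly $|J|$.

Given the first $l$ digits of all the coordinates, the vector of the next digits is
uniform on a set with $2^L$ elements, where $L$ is the number of bits of generation $l$
which are used. Its conditional entropy is therefore
$\E[L]\log2=\log2\sum_J|J|\,|P_J|$, the sum being over generation $l$. Now $\ci(U)$ is
the limit, as $N\to\infty$, of $Nd\log2$ minus the entropy of the first $N$ digits of
$U$. We obtain, with a sum over all the dyadic intervals:
\begin{equation}\label{eq:ent}
\ci(U)=\log2\sum_J|J|\,\rk(F_J).
\end{equation}

\smallskip
\emph{Step 3: the cost.} We prove that
\begin{equation}\label{eq:cost}
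\ce(U)\le W,\quad\text{where}\quad W=\sum_{J\text{ inner}}|J|\sum_{e\notin F_J}w_e(J).
\end{equation}
Let $N\ge1$, $\tau\in I$, and $Y_i=Y_i^{N,\tau}=(\lfloor2^NU_i\rfloor+\tau)2^{-N}$. We
fix a reduction of $c$ on the finite set $D=I\cap2^{-N}(\Z\cup(\tau+\Z))$. Suppose that
$Y_j<Y_i$. Then $U_i$ and $U_j$ differ in one of their first $N$ digits. The smallest
dyadic interval $J$ which contains both of them has generation less than $N$, and
$ij\notin F_J$, since otherwise their next digits would agree. In particular $J$ is
inner. Its endpoints are in $D$, and it contains $Y_i$ and $Y_j$. By \eqref{eq:sigma-w}
we have $\sum_\alpha\sigma^\alpha_{ij}(Y_j,Y_i)\le w_{ij}(J)$. Then \eqref{eq:pairs}
gives a.s.
\[
\sum_\alpha s_\alpha(Y)\le\sum_{J\text{ inner}}\ \sum_{ij\notin F_J}w_{ij}(J)\,
\ind_{\{U_i\in J,\,U_j\in J\}} .
\]
The right-hand side has expectation at most $W$. We use \eqref{eq:excess} and integrate
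over $\tau$, which makes $Y_1$ uniform on $I$:
\[
\int_I\E\big[c(q(Y^{N,\tau}))\big]\,d\tau\le\cm(c)+W.
\]
Almost surely each $q_i$ is continuous at $U_i$, so $q(Y^{N,\tau})\to q(U)$ as
$N\to\infty$. The lower semicontinuity of $c$ and Fatou's lemma give \eqref{eq:cost}.

\smallskip
\emph{Step 4: comparison with the integral.} Let $\Sigma_l$ be the sum of $|J|\phi_J$
over generation $l$. Since $2\log2\ge1$, \eqref{eq:ent} and \eqref{eq:cost} give
\[
\ce(U)+\ci(U)\le\log2\sum_{l\ge0}\Sigma_l .
\]
We have $\Sigma_0=\Sigma_1=d-1$. Let $l\ge2$, $x=2^{-l}$ and $r\in(2x,4x)$. For
$1\le m\le2^l-4$ and $a\in((m-1)x,mx)$, we have $[mx,(m+1)x]\subset[a,a+r]\subset I$.
The function $\rho_{nc}$ is non-decreasing for inclusion, and only four intervals of
generation $l$ have been left out. So \eqref{eq:phi} implies
$\Sigma_l\le N_{nc}(r)+4x(d-1)$. We integrate this with respect to $dr/r$ over
$(2x,4x)$, and sum over $l\ge2$, to get
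\[
\log2\sum_{l\ge0}\Sigma_l\le\cj(nc)+4(d-1)\log2 .
\]
We conclude by Lemma \ref{lem:scale}, as $16n\le8k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Proposition \ref{prop:low} with $n=k^2$ and Proposition \ref{prop:det} show that every
copula vector satisfies
\[
\cj(c)\le\ce(U)+\ci(U)+(d-1)\log(4\ee k^2).
\]
Recall that $\eta=(d-1)\log(16k^2)$. Together with \eqref{eq:lift} and Proposition
\ref{prop:up}, this proves b) and the first equivalence in a). Every partition other than
the one into singletons has $d-|P|\ge1$, so that
\[
\min\Big(1,\frac12\sum_i\kappa(\{i\})\Big)\le\rho_c
\le\min\Big(d-1,\frac12\sum_i\kappa(\{i\})\Big).
\]
This gives the second equivalence in a).

We turn to c). Up to an additive constant, the function minimized in \eqref{eq:V} is the
divergence from the probability measure proportional to
$\ee^{-c}\,\mu_1\otimes\dots\otimes\mu_d$. On a convex set of probability measures which
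is closed in total variation, such a divergence has a unique minimizer if it is not
identically infinite, see \cite[Theorem 2.1]{Cs}. This gives $X^*$. Let $U$ be a copula
vector such that $q(U)$ is distributed as $X^*$ and $\ci(U)=\ci(X^*)$. By optimality, $U$
satisfies the bound of Proposition \ref{prop:up}. We combine it with \eqref{eq:low} for
$n=2k^2$:
\begin{equation}\label{eq:opt}
\ci(U)+\frac12\ce(U)\le\ct(h^U)+(d-1)\log\frac{32k^4}{\ee}\cdot
\end{equation}
By Proposition \ref{prop:det}, the right-hand side is at most
$\ci(U)+(d-1)\log(64\ee k^4)\le\ci(U)+2\eta$. Thus $0\le\ce(U)\le4\eta$, and the bounds
on $\ci(X^*)$ follow from b). \qed

\subsection{Proof of Corollaries \ref{cor:poset} and \ref{cor:eot}}

For Corollary \ref{cor:poset}, let $c$ be the sum of the functions
$\chi_{\{x_i\le x_j\}}$ over the pairs such that $j$ covers $i$. It is attractive of
order $2$ and $\cm(c)=0$, since $q_i\le q_j$ for these pairs. The price
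$\kappa_{a,b}(S)$ is infinite if $S$ separates such a pair with $q_i(b)>q_j(a)$, and is
zero otherwise. The inequality $q_i(b)>q_j(a)$ is equivalent to $b>F_i(q_j(a))$. Hence
$\rho_c(a,b)=\rk\{e;g_e(a)<b-a\}$. As $0\le g_e(a)\le1-a$, Lemma \ref{lem:kruskal} gives
$\cj(c)=\ct(g)-(d-1)$, and we apply Theorem \ref{theo:main} with $k=2$.

Corollary \ref{cor:eot} follows from Theorem \ref{theo:main} and Lemma \ref{lem:scale},
because $\cv_\eps(c)=\eps\cv(c/\eps)$ and $\cj(\lambda c)$ is non-decreasing in
$\lambda$. \qed

\section{Proof of Theorem \ref{theo:diag}}\label{sec:proof-diag}

\subsection{Lower bounds on the diagonal sections}

The constraints read $h^U_e\le g_e$. The first inequality in a) thus follows from
Proposition \ref{prop:det}, as $\log(2\ee^2)<3$.

Each $g_e$ is $1$-Lipschitz with $0\le g_e(t)\le\min(t,1-t)$, and we extend it by zero
outside $I$. The map $x\mapsto x+g_e(x)/2$ is continuous and increasing, so
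\[
K=\{x\in\R^d;\ x_i\le x_j+g_{ij}(x_j)/2\text{ for all }i\ne j\}
\]
is a closed sublattice, which contains the diagonal. We take uniform marginals and
$c=\chi_K$. Then $\rho_c(a,b)=\rk\{e;g_e(a)/2<b-a\}$, and Lemma \ref{lem:kruskal} gives
$\cj(c)=\ct(g)+(d-1)\log(2/\ee)$. We may assume that this is finite. Proposition
\ref{prop:up} with $k=2$ provides a copula vector $U$ such that a.s.\ $U\in K$ and
\[
\ci(U)\le\ct(g)+(d-1)\log(64/\ee)\le\ct(g)+4(d-1).
\]
On the event $\{U_j\le t<U_i\}$ we have $2(t-U_j)<g_{ij}(U_j)\le g_{ij}(t)+t-U_j$, so that
$t-g_{ij}(t)<U_j\le t$. Hence $h^U_{ij}\le g_{ij}$, which proves a).

\subsection{Totally positive copulas}

Let $U$ have a totally positive density $p$. By Proposition \ref{prop:det}, it is enough
to prove that
\begin{equation}\label{eq:mtp2}
\ci(U)\le\ct(h^U)+(d-1)\log(32d^4/\ee),
\end{equation}
and we may assume that $\ct(h^U)$ is finite.

Let $N$ be a power of $2$, let $Z=(\lceil NU_i\rceil,i\in[d])$, and let
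$\pi(z)=\P(Z=z)$ for $z\in\R^d$. The four functions theorem, see
{\sc Karlin and Rinott} \cite[Theorem 2.1]{KR}, states that non-negative functions with
$f_1(u)f_2(v)\le f_3(u\vee v)f_4(u\wedge v)$ for all $u,v$ satisfy
$\int f_1\int f_2\le\int f_3\int f_4$. Applied to the restrictions of $p$ to cells of the
grid, it shows that $c=-\log\pi$ is submodular. The support of $\pi$ is thus a finite
sublattice. By Lemma \ref{lem:lattice}, $c$ is attractive of order $d$ for the marginals
of $Z$, which are uniform on $\{1,\dots,N\}$. For any coupling $X$ of these marginals,
$\E[c(X)]+\ci(X)$ is $d\log N$ plus the divergence of the law of $X$ from $\pi$. So $Z$ is
the minimizer.

Let $U^N$ be uniform, conditionally on $Z$, in the cell
$\prod_i((Z_i-1)/N,Z_i/N]$. It is a copula vector such that $q(U^N)=Z$ and
$\ci(U^N)=\ci(Z)$. By \eqref{eq:opt} with $k=d$, the inequality \eqref{eq:mtp2} holds for
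$U^N$. Since $\ci(U^N)\to\ci(U)$ as $N\to\infty$, it remains to check that
$\ct(h^{U^N})\to\ct(h^U)$.

Fix $i\ne j$, and write $h=h^U_{ij}$ and $h^N=h^{U^N}_{ij}$, with $h(0)=h(1)=0$. Let
$a<b$ be consecutive multiples of $1/N$ in $[0,1]$, let $t=a+\tau/N$ with $\tau\in I$,
and let $m$ be the probability that both $U_i$ and $U_j$ are in $(a,b]$. The copula of
$(U^N_i,U^N_j)$ is the bilinear interpolation of that of $(U_i,U_j)$, which gives
\[
h^N(t)=(1-\tau)h(a)+\tau h(b)+\tau(1-\tau)m .
\]
In particular $h^N\to h$. We have $1/N=\P(a<U_i\le b)\le m+h(a)+h(b)$, and thus
$h^N(t)\ge\tau(1-\tau)/N$. Since $h$ is $1$-Lipschitz, we deduce that
\[
h(t)\le(1-\tau)h(a)+\tau h(b)+2\tau(1-\tau)/N\le3h^N(t).
\]
So $|\log h^N|\le|\log h|+\log3$, and we conclude by dominated convergence. \qed

\section{Examples}\label{sec:ex}

\subsection{The chain and the diamond}

In the setting of Corollary \ref{cor:poset}, let $\ell_e(t)=\log((1-t)/g_e(t))\ge0$. Then
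$\cj(c)=\ct(g)-(d-1)$ is the integral over $t$ of the largest $\ell(t)$-weight of a forest
in the Hasse diagram. For the chain $X_1\le\dots\le X_d$ with continuous marginals, we get
\[
\cj(c)=\sum_{i=2}^d\int_\R|\log(F_{i-1}-F_i)|\,dF_i-(d-1).
\]
When the marginals have finite differential entropy, this is exactly the minimum of $\ci$,
by the main theorem of \cite{BDDF2}.

For the constraints $X_1\le X_2\le X_4$ and $X_1\le X_3\le X_4$, the Hasse diagram is a
cycle $\Gamma$ with four edges, and
\[
\cj(c)=\int_I\Big(\sum_{e\in\Gamma}\ell_e(t)-\min_{e\in\Gamma}\ell_e(t)\Big)\,dt .
\]
At each quantile level, one pays for the three tightest of the four constraints. The
minimum of $\ci$ is within $3\log64$ of this number, whatever the marginals.

\subsection{Quadratic costs and singular marginals}

Let $c(x)=\sum_{i<j}\beta_{ij}(x_i-x_j)^2$ with $\beta_{ij}\ge0$, and assume that the
marginals have second moments. With $\Delta_i=q_i(b)-q_i(a)$, we have
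$\kappa_{a,b}(S)=2\sum_{i\in S,j\notin S}\beta_{ij}\Delta_i\Delta_j$. For $d=2$ and
$\beta_{12}=1$, Corollary \ref{cor:eot} gives, for all $\eps>0$ and with $W_2$ the
Wasserstein distance:
\[
\left|\cv_\eps(c)-W_2^2(\mu_1,\mu_2)
-\int\min(\eps,2\Delta_1\Delta_2)\,d\nu\right|\le\eps\log64 .
\]

For general $d$, suppose that the marginals have compact support and that the limits
\[
\gamma_i(a)=\lim_{r\downarrow0}\frac{\log(q_i(a+r)-q_i(a))}{\log r}
\]
exist for a.e.\ $a$. They belong to $[1,+\infty]$, as $q_i$ is a.e.\ differentiable. We
claim that
\begin{equation}\label{eq:rate}
\lim_{\eps\downarrow0}\frac{\cv_\eps(c)-\cm(c)}{\eps\log(1/\eps)}
=\int_I\max_T\sum_{ij\in T}\frac{\ind_{\{\beta_{ij}>0\}}}{\gamma_i(a)+\gamma_j(a)}\,da .
\end{equation}
Indeed, the $q_i$ are bounded and monotone, so $N_{c/\eps}(r)=O(r/\eps)$, and the scales
$r<\eps$ contribute $O(1)$ to $\cj(c/\eps)$. For the other scales we set $r=\eps^y$ with
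$y\in I$. For a.e.\ $(a,y)$, the weight $2\beta_{ij}\Delta_i\Delta_j/\eps$ tends to
infinity if $\beta_{ij}>0$ and $y(\gamma_i(a)+\gamma_j(a))<1$, and to zero otherwise. So
$\rho_{c/\eps}(a,a+\eps^y)$ tends to the rank of the set of edges of the first kind.
Bounded convergence and Kruskal's algorithm give \eqref{eq:rate}.

For two marginals, the limit is $1/2$ if both are uniform, $\log2/\log6$ if one of them is
the triadic Cantor distribution, and $\log2/\log9$ if both are.

\subsection{The size of the error term}

Let $k\ge3$ divide $d$, and take uniform marginals. We split $[d]$ into groups $A$ of size
$k$, and set
\[
c(x)=k\sum_A\Big(\max_{i\in A}x_i-\min_{i\in A}x_i\Big).
\]
This cost is attractive of order $k$, with $\cm(c)=0$. The independent coupling shows that
$\cv(c)\le d$. Intersecting the blocks of a partition with the groups does not change the
sum in \eqref{eq:rho}, so $\rho_c$ is the sum of the local ranks of the groups. A
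partition of a group into $m\ge2$ blocks gives the value $k-m+mk(b-a)$, which is at least
$k$ when $b-a\ge1/k$. The local rank of each group is then $k-1$. Therefore
\[
\cj(c)-\cv(c)\ge\frac dk(k-1)(\log k-1)-d ,
\]
and the order $d\log k$ in Theorem \ref{theo:main} b) is optimal for the functional $\cj$.
We do not know whether another explicit functional has an error $O(d)$ uniformly in $k$.

\section{Appendix - Proof of Lemma \ref{lem:pot}}

We may discard the coordinates outside $A$, and assume that $A=[d]$.

Suppose first that $D=\{t_0<\dots<t_m\}$ is finite. We follow the classical greedy
construction, see {\sc Hoffman} \cite{Ho} and {\sc Bach} \cite{Ba}. For $M$ large, the
function $u\mapsto\min_{v\in D^d}(\phi(v)+M\sum_i|u_i-v_i|)$ is a finite submodular
minorant of $\phi$ which agrees with $\phi$ on the diagonal. So we may assume that $\phi$
is finite. Consider the chain $z^0\le z^1\le\dots\le z^{dm}$ which goes from
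$\overline{t_0}$ to $\overline{t_m}$, and passes from $\overline{t_l}$ to
$\overline{t_{l+1}}$ by raising the coordinates one at a time. Each increment
$f_i(t_{l+1})-f_i(t_l)$ corresponds to exactly one step. We can thus choose the $f_i$ so
that $s$ vanishes along the chain, and in particular on the diagonal.

Let $u\in D^d$. If $u\wedge z^n\ne u\wedge z^{n-1}$, then
$(u\wedge z^n)\vee z^{n-1}=z^n$, and the submodular inequality for $u\wedge z^n$ and
$z^{n-1}$ gives $s(u\wedge z^n)\ge s(u\wedge z^{n-1})$. The sequence $s(u\wedge z^n)$ is
therefore non-decreasing. It starts at $0$ and ends at $s(u)$, so $s(u)\ge0$.

Suppose now that $D=I$ and that $\phi$ is Borel and bounded by $M$. Let $\phi_i(x;z)$ be
the value of $\phi$ at the point whose $i$-th coordinate is $x$ and whose other
coordinates are $z$. If $(f_i)$ satisfies the conclusion of the lemma on a set $D'$, then
for all $a,b\in D'$:
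\begin{equation}\label{eq:incr}
f_i(b)-f_i(a)\le\phi_i(b;a)-\phi_i(a;a).
\end{equation}
Let $D'$ be a finite set containing $1/2$. By adding constants with sum zero, we can
assume that the numbers $f_i(1/2)$ are equal, and then \eqref{eq:incr} gives
$|f_i|\le2M$ on $D'$. The families $(f_i)\in[-2M,2M]^{[d]\times I}$ which satisfy the
conclusion on $D'$ thus form a non-empty closed set, which decreases when $D'$ increases.
By Tychonoff's theorem, some family belongs to all these sets. For this family, $s$ is
non-negative on $I^d$ and vanishes on the diagonal.

Finally, for $z\le a<b$, submodularity shows that the right-hand side of \eqref{eq:incr}
is at most $\phi_i(b;z)-\phi_i(a;z)$. So $f_i-\phi_i(\cdot\,;z)$ is non-increasing on
$[z,1)$ for every $z\in I$, and $f_i$ is a Borel function. \qed

\begin{thebibliography}{99}

\bibitem{Ba} F.~Bach. Submodular functions: from discrete to continuous domains.
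\emph{Math. Program.} 175, 2019.

\bibitem{BLN} J.~M. Borwein, A.~S. Lewis and R.~D. Nussbaum. Entropy minimization,
$DAD$ problems, and doubly stochastic kernels. \emph{J. Funct. Anal.} 123, 1994.

\bibitem{BDDF1} C.~Butucea, J.-F. Delmas, A.~Dutfoy and R.~Fischer. Maximum entropy
copula with given diagonal section. \emph{J. Multivariate Anal.} 137, 2015.
arXiv:1312.5219.

\bibitem{BDDF2} C.~Butucea, J.-F. Delmas, A.~Dutfoy and R.~Fischer. Maximum entropy
distribution of order statistics with given marginals. \emph{Bernoulli} 24, 2018.
arXiv:1509.02019.

\bibitem{CGN} C.~Cardoso-Perell\'o, A.~Gonz\'alez-Sanz and M.~Nutz. Sharp asymptotics
for regularized optimal transport. arXiv:2607.18191.

\bibitem{CDPS} G.~Carlier, V.~Duval, G.~Peyr\'e and B.~Schmitzer. Convergence of entropic
schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.} 49, 2017.

\bibitem{CPT} G.~Carlier, P.~Pegon and L.~Tamanini. Convergence rate of general entropic
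optimal transport costs. arXiv:2206.03347.

\bibitem{CL} C.~K. Chow and C.~N. Liu. Approximating discrete probability distributions
with dependence trees. \emph{IEEE Trans. Inform. Theory} 14, 1968.

\bibitem{Cs} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and
minimization problems. \emph{Ann. Probab.} 3, 1975.

\bibitem{DDSSS} N.~R. Devanur, S.~Dughmi, R.~Schwartz, A.~Sharma and M.~Singh. On the
approximation of submodular functions. arXiv:1304.4948.

\bibitem{EN} S.~Eckstein and M.~Nutz. Convergence rates for regularized optimal transport
via quantization. arXiv:2208.14391.

\bibitem{FG} D.~V. Foster and P.~Grassberger. Lower bounds on mutual information.
arXiv:1008.0817.

\bibitem{Ho} A.~J. Hoffman. On simple linear programming problems. In \emph{Convexity},
Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963.

\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related
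correlation inequalities. I. Multivariate totally positive distributions.
\emph{J. Multivariate Anal.} 10, 1980.

\bibitem{Liu} J.~Liu. Two-sided bounds for entropic optimal transport via a
rate-distortion integral. arXiv:2604.14061.

\bibitem{Lo} G.~G. Lorentz. An inequality for rearrangements.
\emph{Amer. Math. Monthly} 60, 1953.

\bibitem{MS} H.~Malamut and M.~Sylvestre. Convergence rates of the regularized optimal
transport: disentangling suboptimality and entropy. arXiv:2306.06940.

\bibitem{Na} H.~Narayanan. The principal lattice of partitions of a submodular function.
\emph{Linear Algebra Appl.} 144, 1991.

\bibitem{NPPT} L.~Nenna, B.~Pass, P.~Pegon and L.~Tocquec. First-order
$\Gamma$-expansion for entropic optimal transport with non-degenerate costs.
arXiv:2610.10257.

\bibitem{NP} L.~Nenna and P.~Pegon. Convergence rate of entropy-regularized
multi-marginal optimal transport costs. arXiv:2307.03023.

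\bibitem{Tc} A.~H. Tchen. Inequalities for distributions with given marginals.
\emph{Ann. Probab.} 8, 1980.

\bibitem{To1} D.~M. Topkis. The structure of sublattices of the product of $n$ lattices.
\emph{Pacific J. Math.} 65, 1976.

\bibitem{To2} D.~M. Topkis. Minimizing a submodular function on a lattice.
\emph{Oper. Res.} 26, 1978.

\end{thebibliography}

\end{document}
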